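\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\CH{{\mathcal H}}
\newcommand\CC{{\mathcal C}}
\newcommand\CK{{\mathcal K}}
\newcommand\CS{{\mathcal S}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fs{{\mathfrak s}}
\newcommand\sg{\operatorname{sig}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Rigid types and unitarity: a proof by minimal counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ciubotaru's theorem that, for a rigid Bushnell--Kutzko type of a reductive $p$-adic group, passing to modules over the Hecke algebra of the type preserves and detects unitarity. We show that two projections of equal rank have equal signature, by ruling out a counterexample closest to the unitary axis. The proof uses no Jantzen filtration, no signature theorem, and no trace Paley--Wiener theorem.
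\end{abstract}

\subjclass[2020]{22E50}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be the group of rational points of a connected reductive group over a nonarchimedean local field $F$. Write $\CH$ for its Hecke algebra, with the star operation $f^*(g)=\overline{f(g^{-1})}$. A \emph{projection} is a self-adjoint idempotent. For a compact open subgroup $K$, let $\CH(K)\subset\CH$ consist of the functions supported in $K$, and let $e_K$ be the projection given by averaging over $K$. Representations of $G$ are smooth and complex, and we view them as $\CH$-modules.

A representation or module is \emph{hermitian} if it has a nondegenerate invariant hermitian form, and \emph{unitary} if it has a positive definite one. As usual for $*$-representations, the algebra is required to act on a unitary module by bounded operators. This is automatic for representations of $G$, and for the simple modules considered below, which are finite dimensional.

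If $e\in\CH$ is a projection and $V$ is unitary, then $eV$ is a unitary $e\CH e$-module. This paper is about the converse.

\subsection{}
Let $\CC_e(G)$ be the category of representations $V$ generated by $eV$. The projection $e$ is \emph{special} if this category is closed under subquotients. In that case
\[
m_e:\CC_e(G)\to e\CH e\text{-Mod},\qquad V\mapsto eV,
\]
is an equivalence \cite[\S3]{BK}. An irreducible representation $(\rho,W_\rho)$ of a compact open subgroup $\CK$ determines a projection $e_\rho\in\CH(\CK)$, which cuts out the $\rho$-isotypic vectors. The pair $(\CK,\rho)$ is a \emph{type} when $e_\rho$ is special. We give a new proof of the following theorem.

\begin{theorem}[Ciubotaru {\cite[Theorem 1.1]{Ci}}]\label{t:main}
Let $(\CK,\rho)$ be a rigid type (Definition \ref{d:rigid}) and put $e=e_\rho$. A representation $V$ in $\CC_e(G)$ is unitary if and only if the $e\CH e$-module $eV$ is unitary. Thus $m_e$ gives a bijection between the isomorphism classes of unitary objects on the two sides.
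\end{theorem}

The argument in \cite{Ci} treats irreducible $V$. We do not assume that $V$ has finite length.

\subsection{}
Let $\CH(G,\rho)$ be the star algebra of compactly supported $\End(W_\rho^\vee)$-valued functions on $G$ that transform by $\rho^\vee$ on both sides. It acts on $V_\rho=\Hom_\CK(\rho,V)$, and the theorem can be restated in these terms.

\begin{corollary}[{\cite[Corollary 1.2]{Ci}}]\label{c:main}
For a rigid type $(\CK,\rho)$, a representation $V$ in $\CC_{e_\rho}(G)$ is unitary if and only if $V_\rho$ is a unitary $\CH(G,\rho)$-module.
\end{corollary}

\subsection{}
For the Iwahori subgroup of a split group the theorem is due to Barbasch and Moy \cite{BM,BM2}. Their method was extended in \cite{BC} to types whose Hecke algebras have geometric parameters. Caprace, Lou\'e and Thom \cite{CLT} recently found a direct geometric proof of the Iwahori case. It applies to chamber stabilizers in Weyl-transitive groups acting on buildings, but does not address other types. To our knowledge, the only earlier proof for all rigid types is the one in \cite{Ci}, which grew out of \cite{CH}. It rests on:
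\begin{enumerate}
\item[(a)] Vogan's signature theorem \cite{Vo}, obtained by a recursion over Jantzen filtrations in a Grothendieck group of hermitian modules;
\item[(b)] a finiteness theorem for discrete series, which makes the recursion stop;
\item[(c)] the trace Paley--Wiener theorem \cite{BDK} and its rigid version \cite{CH2}, transferred to the type by means of $K_0(G)$.
\end{enumerate}
We use none of these. Theorem \ref{t:main} follows directly from the next statement, in which $\CC^\fs(G)$ denotes a Bernstein component.

\begin{theorem}[The comparison theorem]\label{t:compare}
Let $p,p'\in M_N(\CH)$ be projections such that $\dim pW^N=\dim p'W^N$ for every irreducible $W$ in $\CC^\fs(G)$. Then, for every irreducible hermitian $V$ in $\CC^\fs(G)$, the hermitian spaces $pV^N$ and $p'V^N$ are isometric.
\end{theorem}

This statement could also be deduced from (a); the new point is its proof. If there is a counterexample, there is one whose infinitesimal character is closest to the unitary axis. Shrinking its Langlands parameter slightly produces a closer one. Both assertions come from a single piece of linear algebra, Proposition \ref{p:stable}. The representation theory required is the basic theory of Bernstein and the Langlands classification.

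Several ideas are borrowed. The deformation of a standard module along a ray is the one used in \cite{Vo,BM}. The size of the real part of the infinitesimal character plays a similar ordering role in \cite{Sol}. Working with all compact open subgroups at once is the idea of \cite{CH,Ci}. Our use of an approximate isometry is modelled on familiar arguments in operator $K$-theory and on the lifting of hermitian forms over complete rings \cite{Wall}.

\subsection{}
Section \ref{s:linear} contains the linear algebra, and section \ref{s:compare} proves Theorem \ref{t:compare}. Theorem \ref{t:main} and Corollary \ref{c:main} are deduced in section \ref{s:proofs}. Section \ref{s:rigid} compares two readings of the definition of rigidity in \cite{Ci} and shows that both are covered.

\section{Signatures of projections}\label{s:linear}

In this section $B$ is a unital complex algebra with a star operation, and all modules are finite dimensional.

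\subsection{}
The \emph{signature} $\sg(b)$ of a hermitian form $b$, possibly degenerate, is its positive index minus its negative index. It is constant along a path of forms of constant rank, and it is constant in a neighborhood of a nondegenerate form.

The hermitian dual of a module $E$ is denoted by $E^h$; an element $x$ acts on it by the adjoint of $x^*$. A simple module $E$ is hermitian exactly when $E\cong E^h$. Its invariant hermitian form is then unique up to a real scalar.

Fix two projections $p,p'\in B$. For an invariant hermitian form $b$ on a module $E$, put
\[
\Delta(b)=\sg(b|_{p'E})-\sg(b|_{pE}).
\]
This integer does not change if $b$ is multiplied by a positive number or pulled back along a surjection of modules.

\begin{definition}
A simple module is \emph{exceptional} if it carries an invariant hermitian form $b$ with $\Delta(b)\neq0$.
\end{definition}

\begin{lemma}\label{l:u}
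Suppose given finitely many simple modules $Y$, each satisfying $\dim pY=\dim p'Y$. There is $u\in p'Bp$ such that the self-adjoint element
\[
h=u^*u+1-p
\]
acts invertibly on all of them, and as the identity on those that are not exceptional.
\end{lemma}

\begin{proof}
We may take the modules to be pairwise nonisomorphic. Since $\dim pY^h=\dim pY$, and likewise for $p'$, we may also take the list to be closed under $Y\mapsto Y^h$. By the density theorem, $B\to\prod_Y\End(Y)$ is onto. So the maps $u:pY\to p'Y$ can be prescribed independently.

If $Y$ is hermitian, then $pY$ and $p'Y$ are nondegenerate spaces of the same dimension. Let $u$ be a bijection between them, and take it to be an isometry if $Y$ is not exceptional. Its adjoint $u^*$ is then a bijection, and is the inverse of $u$ in the latter case.

The remaining modules come in pairs $Y\not\cong Y^h$. Prescribing $u$ on $Y^h$ amounts to prescribing $u^*$ on $Y$. We can therefore make $u$ and $u^*$ mutually inverse bijections between $pY$ and $p'Y$. Then $h$ is the identity on $Y$, and also on $Y^h$ because $h=h^*$.
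\end{proof}

\subsection{}
A signature can jump when the form degenerates. The difference $\Delta$ does not, unless the radical has an exceptional composition factor.

\begin{proposition}\label{p:stable}
For $1\le n\le\infty$, let $\pi_n$ be a representation of $B$ on a fixed space $E$, with an invariant hermitian form $b_n$. Suppose that $\pi_n(x)\to\pi_\infty(x)$ for all $x\in B$, that $b_n\to b_\infty$, and that
\begin{enumerate}
\item[(i)] $\dim pY=\dim p'Y$ for every composition factor $Y$ of $\pi_\infty$;
\item[(ii)] no composition factor of the radical of $b_\infty$ is exceptional.
\end{enumerate}
Then $\Delta(b_n)=\Delta(b_\infty)$ for all large $n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{l:u} to the composition factors of $\pi_\infty$, and put $h_n=\pi_n(h)$. Then $h_\infty$ is invertible, and it is unipotent on the radical of $b_\infty$. Define hermitian forms $c_n(v,w)=b_n(h_nv,w)$. In what follows $n$ is large or $n=\infty$.

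The operator $h_n$ is invertible, so $\pi_n(u)$ is injective on $\pi_n(p)E$. The idempotents $\pi_n(p)$ and $\pi_n(p')$ have the same ranks as their limits, and these are equal by (i). Hence $\pi_n(u)$ is an isometry from $(\pi_n(p)E,c_n)$ onto $(\pi_n(p')E,b_n)$. The subspace $\pi_n(1-p)E$ is orthogonal to $\pi_n(p)E$ for both $b_n$ and $c_n$, and the two forms agree on it. Therefore
\[
\Delta(b_n)=\sg(c_n)-\sg(b_n).
\]

Choose an open disc $D$ with center $1$ and radius less than $1$, whose closure contains no eigenvalue of $h_\infty$ other than $1$. Write $E=E_n'\oplus E_n''$, where $E_n'$ is the sum of the generalized eigenspaces of $h_n$ for the eigenvalues in $D$, and $E_n''$ is the sum of the others. Since $h=h^*$ and $D$ is stable under complex conjugation, this decomposition is orthogonal for $b_n$ and for $c_n$.

On $E_n'$ the operators $1-s+sh_n$, $0\le s\le1$, are invertible. They give a path of hermitian forms of constant rank from $b_n$ to $c_n$. So $E_n'$ contributes nothing, and
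\begin{equation}\label{e:delta}
\Delta(b_n)=\sg(c_n|_{E_n''})-\sg(b_n|_{E_n''}).
\end{equation}
The radical of $b_\infty$ lies in $E_\infty'$. Thus $b_\infty$ and $c_\infty$ are nondegenerate on $E_\infty''$. Moreover $E_n''\to E_\infty''$, since it is the kernel of the idempotent $\frac1{2\pi i}\int_{\partial D}(\lambda-h_n)^{-1}d\lambda$. Both signatures in \eqref{e:delta} are therefore eventually equal to their values at $n=\infty$.
\end{proof}

\section{The comparison theorem}\label{s:compare}

We recall the standard facts that we need, and then prove Theorem \ref{t:compare}.

\subsection{}\label{s:cusp}
Fix a minimal parabolic subgroup, and a special maximal compact subgroup $K_0$, so that $G=PK_0$ for every parabolic subgroup $P$. For a standard Levi subgroup $M$, let $\fa_M^*$ be the real vector space that parametrizes the positive unramified characters $\chi_\nu$ of $M$. These spaces all lie in the space $\fa_0^*$ of the minimal Levi subgroup, on which we fix an inner product invariant under the Weyl group. For an unramified character $\chi$ of $M$, define $\re\chi\in\fa_M^*$ by $|\chi|=\chi_{\re\chi}$. The map $\chi\mapsto\re\chi$ is proper.

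Let $i_P^G$ denote normalized induction, and let $\tau$ be admissible. As the unramified character $\chi$ varies, the representations $i_P^G(\tau\otimes\chi)$ are realized on one space of functions on $K_0$. For an open subgroup $K\subset K_0$, the space of $K$-fixed vectors is independent of $\chi$, and the action of $e_K\CH e_K$ on it is continuous in $\chi$.

Let $\fs=[L,\omega]$, where $\omega$ is an irreducible unitary supercuspidal representation of a standard Levi subgroup $L$. Every irreducible $V$ in $\CC^\fs(G)$ is a quotient of some $i_Q^G(\omega\otimes\chi)$, where $\chi$ is unramified and $Q$ is one of the finitely many parabolic subgroups with Levi factor $L$. The conjugacy class of $(L,\omega\otimes\chi)$ depends only on $V$ and is its \emph{infinitesimal character}. It is shared by all the composition factors of $i_Q^G(\omega\otimes\chi)$, and by only finitely many irreducible representations \cite[\S2]{BZ}. We put
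\[
\|V\|=\|\re\chi\|.
\]

\subsection{}
A Langlands datum $(P,\sigma,\nu)$ consists of a standard parabolic subgroup $P$ with Levi factor $M$, an irreducible tempered (hence unitary) representation $\sigma$ of $M$, and an element $\nu\in\fa_M^*$ that is strictly dominant for $P$. For $t>0$, the standard module $I_t=i_P^G(\sigma\otimes\chi_{t\nu})$ has a unique irreducible quotient $J_t$. We use the Langlands classification in the following form.

\begin{theorem}\label{t:Langlands}
\begin{enumerate}
\item Every irreducible representation is isomorphic to $J_1$ for a unique datum $(P,\sigma,\nu)$; we call $\nu$ its Langlands parameter. Every composition factor of the kernel of $I_1\to J_1$ has Langlands parameter strictly below $\nu$ in the dominance order.
\item Let $b$ be a nonzero invariant hermitian form on $J_1$. There is a continuous family of invariant hermitian forms $b_t$ on $I_t$, $t>0$, each pulled back from $J_t$, such that $b_1$ is the pullback of $b$.
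\end{enumerate}
\end{theorem}

For (1), see \cite[XI.2]{BW} or \cite[VII.4]{Re}. Part (2) is the Knapp--Zuckerman construction (cf.\ \cite[\S5]{BM}), which runs as follows. The standard intertwining integral $I_t\to i_{\bar P}^G(\sigma\otimes\chi_{t\nu})$ converges, is continuous in $t>0$, and has image $J_t$ (\cite[XI.2]{BW}, \cite[IV.1--2]{Wa}). By duality, $J_1^h$ is the Langlands quotient attached to $(\bar P,\sigma,-\nu)$. Since $J_1^h\cong J_1$, this triple is conjugate to $(P,\sigma,\nu)$. A conjugating element identifies $i_{\bar P}^G(\sigma\otimes\chi_{t\nu})$ with $i_P^G(\sigma\otimes\chi_{-t\nu})=I_t^h$, continuously in $t$. This gives invariant sesquilinear forms on the $I_t$, pulled back from nondegenerate forms on the $J_t$. Rescale them by a constant to match $b$ at $t=1$, and take hermitian parts.

We also need to know how $\|J_t\|$ varies. Let $(L,\omega\otimes\chi)$ be the infinitesimal character of $\sigma$, with $L\subset M$. All composition factors of $I_t$ have infinitesimal character $(L,\omega\otimes\chi\chi_{t\nu})$, so they lie in one Bernstein component, independent of $t$. Since $\sigma$ is unitary, $|\chi|$ is trivial on the center of $M$. Hence $\re\chi$ is orthogonal to $\fa_M^*$, and
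\begin{equation}\label{e:norm}
\|J_t\|^2=\|\re\chi\|^2+t^2\|\nu\|^2.
\end{equation}

\subsection{}
\begin{proof}[Proof of Theorem \ref{t:compare}]
Choose an open subgroup $K\subset K_0$ so small that $p$ and $p'$ lie in $B=M_N(e_K\CH e_K)$. The functor $V\mapsto(V^K)^N$ to $B$-modules is exact and commutes with hermitian duality. It takes an irreducible representation either to zero or to a simple module that determines it. In the second case, the representation is hermitian if and only if the module is.

Call an irreducible representation \emph{exceptional} if its $B$-module is simple and exceptional. Through this functor we apply the notation $\Delta$, and Proposition \ref{p:stable}, to representations of finite length in $\CC^\fs(G)$. Condition (i) of the proposition always holds, by the hypothesis of the theorem.

Nondegenerate hermitian spaces of equal dimension and signature are isometric. So we must show that no irreducible representation in $\CC^\fs(G)$ is exceptional. Suppose otherwise, and let $d$ be the infimum of $\|V\|$ over the exceptional $V$ in $\CC^\fs(G)$.

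\smallskip
\emph{The infimum is attained.} Take exceptional $V_n$ with $\|V_n\|\to d$, and write $V_n$ as a quotient of $i_{Q_n}^G(\omega\otimes\chi_n)$ as in \S\ref{s:cusp}. After passing to a subsequence, $Q_n=Q$ is constant and $\chi_n$ converges to some $\chi$ with $\|\re\chi\|=d$. Pull the form of $V_n$ back to a form $b_n$ on $i_Q^G(\omega\otimes\chi_n)$, and multiply by positive constants so that $b_n\to0$ on the $K$-fixed vectors. We have $\Delta(b_n)\neq0=\Delta(0)$ for all $n$. By Proposition \ref{p:stable}, with $b_\infty=0$, some composition factor $V$ of $i_Q^G(\omega\otimes\chi)$ is exceptional. It satisfies $\|V\|=d$.

\smallskip
\emph{The minimum can be lowered.} Among the finitely many exceptional representations with the infinitesimal character of $V$, choose one whose Langlands parameter $\nu$ is minimal. Write it as $J_1$, with datum $(P,\sigma,\nu)$. An irreducible unitary representation in $\CC^\fs(G)$ is not exceptional, because its form is definite and so $\Delta=\pm(\dim p'J_1^N-\dim pJ_1^N)=0$. Hence $\nu\neq0$.

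Let $b_t$ be as in Theorem \ref{t:Langlands}(2), so that $\Delta(b_1)\neq0$. The radical of $b_1$ is the kernel of $I_1\to J_1$. By Theorem \ref{t:Langlands}(1) and the choice of $\nu$, it has no exceptional composition factor. Proposition \ref{p:stable}, applied to a sequence $t_n\uparrow1$, gives $t<1$ with $\Delta(b_t)=\Delta(b_1)\neq0$. Then $J_t$ is exceptional. It lies in $\CC^\fs(G)$, and $\|J_t\|<\|J_1\|=d$ by \eqref{e:norm}. This is a contradiction.
\end{proof}

\section{The proofs of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{s:proofs}

\subsection{}
Let $(\CK,\rho)$ be a type, and put $e=e_\rho$ and $A=e\CH e$. By \cite[\S3]{BK}, $\CC_e(G)$ is a product of finitely many Bernstein components, and $U\mapsto\CH e\otimes_AU$ is inverse to $m_e$. Let $z$ be the idempotent of the Bernstein center that projects onto $\CC_e(G)$, so that $z\CH=\CH e\CH$.

Let $G_c$ be the union of the compact subgroups of $G$, and let $\CH_c\subset\CH$ consist of the functions supported in $G_c$. For a subspace $X\subset\CH$, write $\overline X$ for its image in the cocenter $\CH/[\CH,\CH]$. Finally, put
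\[
\CS=\sum_{K'\supseteq\CK}e\CH(K')e,
\]
the sum being over compact open subgroups.

\begin{definition}[{cf.\ \cite[Definition 3.9]{Ci} and section \ref{s:rigid}}]\label{d:rigid}
The type $(\CK,\rho)$ is \emph{rigid} if $\overline\CS$ is the whole $z$-component $\overline{z\CH_c}$ of the compact cocenter.
\end{definition}

Assume that the type is rigid, and let $K$ be any compact open subgroup. Then $ze_K$ is congruent modulo commutators to an element of $\CS$. Each $e\CH(K')e$ is a star subalgebra of the group algebra of a finite quotient of $K'$, so it is spanned by projections. Taking traces, we find projections $q_i\in A$ and constants $a_i$ such that
\[
\dim W^K=\sum_ia_i\dim q_iW\qquad\text{for all irreducible $W$ in $\CC_e(G)$.}
\]
The $a_i$ may be taken rational: apply a $\bQ$-linear map $\bC\to\bQ$ that fixes $1$. Clearing denominators and moving the negative terms to the left gives
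\begin{equation}\label{e:ranks}
m\dim W^K+\sum_i\dim p_iW=\sum_j\dim p_j'W,
\end{equation}
with $m\ge1$ and projections $p_i,p_j'\in A$ that do not depend on $W$. This identity is our only use of rigidity.

\subsection{}
We now prove Theorem \ref{t:main}. One implication was noted in the introduction. For the other, let $U$ be a unitary $A$-module and $V=\CH e\otimes_AU$, so that $eV=U$. The formula
\begin{equation}\label{e:form}
\langle x\otimes v,y\otimes w\rangle=\langle y^*xv,w\rangle_U,\qquad x,y\in\CH e,\quad v,w\in U,
\end{equation}
extends the form of $U$ to an invariant hermitian form on $V$. Its radical is a subrepresentation killed by $e$, and so is zero because $e$ is special. It remains to see that the form is positive.

Suppose first that $V$ is irreducible. Fix $K$, and use \eqref{e:ranks} to define the diagonal matrices
\[
p=\operatorname{diag}(\underbrace{e_K,\dots,e_K}_{m},p_1,p_2,\dots),\qquad p'=\operatorname{diag}(p_1',p_2',\dots),
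\]
padded with zeros to a common size $N$. By Theorem \ref{t:compare}, $pV^N$ is isometric to $p'V^N$. The latter is a subspace of $U^N$, so it is positive definite. The former contains a copy of $V^K$. Thus the form is positive definite on $V^K$ for every $K$, and hence on $V$.

In general, let $\mathcal A$ be the $C^*$-algebra generated by $A$ on the completion of $U$. By \eqref{e:form}, it suffices to show that the matrix $(x_j^*x_i)_{j,i}$ is positive in $M_k(\mathcal A)$ for all $x_1,\dots,x_k\in\CH e$. This may be tested in the irreducible representations of $\mathcal A$. The algebra $A$ is a finitely generated module over its center \cite[\S3]{BD}. By Schur's lemma, these representations are therefore finite dimensional simple unitary $A$-modules. For those, positivity has just been proved.\qed

\subsection{}
By \cite[Proposition 4.4]{BHK}, $A\cong\CH(G,\rho)\otimes\End(W_\rho)$ as star algebras, and $eV$ corresponds to $V_\rho\otimes W_\rho$. This tensor product is unitary exactly when $V_\rho$ is. Corollary \ref{c:main} follows.\qed

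\section{Rigid types}\label{s:rigid}

In \cite[Definition 3.9]{Ci}, rigidity is written as $\overline\CS=\overline{e\CH_ce}$. The right side is identified there with the $z$-component of the compact cocenter (see the proof of \cite[Corollary 3.8]{Ci}), and this gives Definition \ref{d:rigid}.

Taken literally, $\overline{e\CH_ce}$ need not equal that component. For example, let $e$ be the Iwahori projection of $SL(2,F)$, and let $q$ be the size of the residue field. The element $T_{s_0s_1s_0}$ lies in $e\CH_ce$. It is congruent to $(q-1)T_{s_1s_0}+qT_{s_1}$ modulo commutators, so its trace is not constant on the unramified principal series. The next proposition shows that Theorem \ref{t:main} covers the literal condition as well.

\begin{proposition}
If $\overline\CS=\overline{e\CH_ce}$, then $\overline\CS=\overline{z\CH_c}$.
\end{proposition}

\begin{proof}
The inclusion $\CS\subset z\CH_c$ is clear. Let $\CH_{nc}$ consist of the functions supported off $G_c$. The set $G_c$ is open, closed and stable under conjugation, so $\overline\CH=\overline{\CH_c}\oplus\overline{\CH_{nc}}$.

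For $g\in G$, let $X$ be the finite dimensional space of functions in $e\CH$ supported on $\CK g$. The operator $Tf=e\star(f|_{G_c})$ on $X$ is self-adjoint for the $L^2$ product, and $(Tf,f)=\|f|_{G_c}\|^2$. Hence $X=TX\oplus\ker T\subset e\CH_c+\CH_{nc}$. The spaces $X$ span $e\CH$, so
\[
\overline{z\CH}=\overline{\CH e\CH}=\overline{e\CH}\subset\overline{e\CH_ce}+\overline{\CH_{nc}}=\overline\CS+\overline{\CH_{nc}}.
\]
Idempotents of the Bernstein center preserve $\overline{\CH_c}$, by \cite[Proposition 2.8]{Da}. Since $\overline\CS\subset\overline{\CH_c}$, it follows that
\[
\overline{z\CH_c}\subset\overline{\CH_c}\cap(\overline\CS+\overline{\CH_{nc}})=\overline\CS.\qedhere
\]
\end{proof}

\end{document}
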